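\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\crad}{\mathrm{CR}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\delta}
\newcommand{\kk}{\kappa}
\newcommand{\ff}{\varphi}
\newcommand{\Uu}{\Upsilon}
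\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The diameters of the CLE complementary components]{Asymptotics and sharp summability of the CLE complementary component diameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kk\in(8/3,8)$ and let $d=1+2/\kk+3\kk/32$ be the dimension of the $\CLE_\kk$ carpet/gasket. We prove that in the unit disk the number of complementary components of diameter greater than $\ee$ is almost surely $c_\kk\mu(\D)\ee^{-d}+O(\ee^{-d+\eta})$, where $\mu$ is the conformally covariant measure on the carpet/gasket and $c_\kk,\eta>0$ are deterministic. The leading order asymptotics hold in every simply connected domain $D$. We also show that the sum of the $p$th powers of the diameters is finite if and only if $p>d$ and $\int_D\dist(z,\partial D)^{p-2}\,dz<\infty$, and that it then has moments of all orders. This sharpens the square summability theorems of Rohde--Werness, Doherty--Miller and Aru--Bordereau--Rohde--Werness.
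\end{abstract}

\maketitle

\parindent 0pt
\setlength{\parskip}{0.2cm plus1mm minus1mm}

\section{Introduction}

For $\kk\in(8/3,8)$, the conformal loop ensemble $\CLE_\kk$ is a conformally invariant random collection $\Gamma$ of non-crossing loops in a simply connected domain $D\subsetneq\C$ \cite{She09,SW12}. We always take the non-nested version. Removing from $D$ all points surrounded by a loop leaves a set $\Uu$, known as the \emph{carpet} if $\kk\le4$ and the \emph{gasket} if $\kk>4$. Its Hausdorff dimension is a.s.
\[
d=1+\frac2\kk+\frac{3\kk}{32}\in(1,2)
\]
by \cite{SSW09,NW11,MSW14}. Miller and Schoug \cite{MS24} constructed a measure $\mu=\mu_D$ on $\Uu$ which is conformally covariant with exponent $d$. We normalise it so that $\E[\mu(dz)]=\crad(z,D)^{d-2}\,dz$, where $\crad$ denotes conformal radius. Almost surely $0<\mu(\D)<\infty$ when $D$ is the unit disk $\D$.

The connected components $(s_k)$ of $D\sm\Uu$ are called \emph{pockets}. If $\kk\le4$ they are the interiors of the loops, while if $\kk>4$ each loop surrounds infinitely many of them. We are interested in their sizes, so we set
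\[
N_D(\ee)=\#\{k\colon\diam(s_k)>\ee\},\qquad N(\ee)=N_\D(\ee).
\]
To record the position of a pocket $s$ we use the centre $x(s)$ of the smallest axis-parallel rectangle containing it. Our main theorem gives the asymptotics of $N(\ee)$.

\begin{theorem}\label{thm:main}
For each $\kk\in(8/3,8)$ there are constants $c_\kk,C,\eta\in(0,\infty)$ such that the following holds for a $\CLE_\kk$ in $\D$. Almost surely,
\begin{equation}\label{eq:main}
N(\ee)=c_\kk\,\mu(\D)\,\ee^{-d}+O(\ee^{-d+\eta})\qquad\text{as }\ee\to0,
\end{equation}
with a random implicit constant, and the measures $\ee^d\sum_{\diam(s_k)>\ee}\dd_{x(s_k)}$ converge weakly to $c_\kk\mu$. Moreover, $\E|\ee^dN(\ee)-c_\kk\mu(\D)|\le C\ee^\eta$. In particular, almost surely,
\[
\sum_{k}\diam(s_k)^p<\infty\quad\text{if and only if}\quad p>d.
\]
\end{theorem}

Thus the $k$th largest pocket has diameter $(1+o(1))(c_\kk\mu(\D)/k)^{1/d}$, and the sum diverges logarithmically at $p=d$. In other domains there is one further obstruction to summability, which is measured by
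\[
I_p(D)=\int_D\crad(z,D)^{p-2}\,dz .
\]

\begin{theorem}\label{thm:domains}
Let $\kk\in(8/3,8)$, let $D\subsetneq\C$ be any simply connected domain, and consider a $\CLE_\kk$ in $D$.
\begin{enumerate}[(i)]
\item Let $p>0$. If $p>d$ and $I_p(D)<\infty$, then for every $q\ge1$,
\[
C^{-1}I_p(D)\le\E\Big[\Big(\sum_k\diam(s_k)^p\Big)^q\Big]^{1/q}\le C\,I_p(D),
\]
where $C$ depends only on $\kk$, $p$ and $q$. In all other cases $\sum_k\diam(s_k)^p=\infty$ a.s.
\item Almost surely, $\ee^dN_D(\ee)\to c_\kk\,\mu_D(D)\in(0,\infty]$ as $\ee\to0$. If $I_d(D)<\infty$, the limit is a.s.\ finite and the convergence also holds in $L^q$ for every $q<\infty$. If $I_d(D)=\infty$, the limit is a.s.\ infinite.
\end{enumerate}
\end{theorem}

The earlier work on these sums concerns $p=2$. Square summability in $\D$ was proved for $\kk\le4$ by Rohde and Werness, and for $\kk\ne4$ by Doherty and Miller \cite{DM25}. For $\kk\le4$, Aru, Bordereau, Rohde and Werness \cite{ABRW26} showed that the sum has expectation at most a constant times $\Area(D)$, and that all of its moments are bounded uniformly over $D\subseteq\D$. Their motivation is that square summability is a hypothesis of the uniformization theorems in \cite{Nta23,ABRW26}. Since $I_2(D)=\Area(D)$, Theorem~\ref{thm:domains} shows that for every $\kk$ square summability holds exactly in the domains of finite area. The papers \cite{DM25,ABRW26} are inputs to our proof, through Lemma~\ref{lem:moments}. Finiteness for $p>d$ in $\D$ already follows from that lemma and the covering bound in \cite[Theorem~2]{SSW09}. The main work here is in the exact asymptotics and in the treatment of arbitrary domains.

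The closest limit theorem is that of Miller and Yuan \cite{MY26}. They proved that on squares in the interior of $D$, the Minkowski content of $\Uu$ and several box and covering counts converge a.s.\ to multiples of $\mu$, using the spatial independence of multichordal CLE. Their theorem does not include pocket counts or a rate of convergence. Our argument is different, and we use their estimates on $\mu$ only in Section~\ref{sec:domains}. On a Liouville quantum gravity surface, counting loops according to their quantum length produces the quantum analogue of $\mu$ \cite{MSW22}.

Theorem~\ref{thm:main} is a random counterpart of the counting and equidistribution theorems for Apollonian circle packings \cite{KO11,OS12}. Its proof combines a renewal equation for the mean with a law of large numbers. This general scheme is familiar from \cite{Ner81,Lal89}, and \cite{LR15} likewise derives the Minkowski content of SLE from a one-point estimate with a power-saving error. We do not compute $c_\kk$ or the optimal $\eta$, and for $\kk>4$ we count pockets, as in \cite{DM25}, and not whole loops.

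\subsection*{Notation}
We fix $\kk\in(8/3,8)$ and put $\alpha=2-d$. Since $2/\kk+3\kk/32\ge\sqrt3/2$, we have $0<\alpha<1/7$. The constants $c,C>0$ may change from line to line. They may depend on $\kk$ and on fixed parameters such as $p,q,\zeta$, but not on points, scales or domains. We write $\|\cdot\|_q$ for the $L^q(\p)$ norm and $s_z$ for the pocket containing $z$. A loop \emph{crosses} $A(z;r,\dd)$ if it meets both $B(z,r)$ and $\C\sm\ov{B(z,\dd)}$. The Koebe distortion and growth theorems \cite{Pom92} are used freely, as is the bound $\dist(z,\partial D)\le\crad(z,D)\le4\,\dist(z,\partial D)$.

\subsection*{Outline}
Section~\ref{sec:prelim} states the results that we use. In Section~\ref{sec:crossing} we split the exploration towards a point into i.i.d.\ steps, and show that a point is polynomially less likely to be near a long loop than to be near $\Uu$. In Section~\ref{sec:onepoint} we solve a renewal equation for the expected number of pockets of size $\ee$ near a point. In Section~\ref{sec:proof} we condition on the loops that meet a grid of mesh about $\ee^{1/4}$. Few pockets belong to these loops, and the remaining pockets lie in conditionally independent CLEs. This proves Theorem~\ref{thm:main}. Section~\ref{sec:domains} deduces Theorem~\ref{thm:domains} by a chaining argument.

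\section{Preliminaries}\label{sec:prelim}

\subsection{Conformal loop ensembles}
A loop $\ell$ surrounds a point if it has non-zero winding number about it. The \emph{filling} of $\ell$ is the union of $\ell$ and the points that it surrounds. The boundary of a pocket lies on the loop surrounding it, no loop enters a pocket, and a fixed point a.s.\ lies in a pocket. Each loop is the closure of its intersection with the domain. In $\D$ there are a.s.\ finitely many loops of diameter greater than any given $\ee>0$ \cite{SW12,MS17}. For $\kk\le4$ the loops do not touch the boundary, and they can be realised as the outer boundaries of the outermost clusters of a Brownian loop soup \cite{SW12}.

For $n\ge0$, let $\Lambda_n$ be the union of the horizontal and vertical lines through the points of $2^{-n}\Z^2$. Given a CLE $\Gamma$ in $\D$, let $\Gamma_n$ be the set of loops whose filling meets $\Lambda_n\cap\D$, and let $\CF_n=\sigma(\Gamma_n)$. Every loop of $\Gamma_n$ meets $\Lambda_n$. Let $D_n$ be the open set obtained from $\D$ by removing $\Lambda_n$ and the fillings of the loops of $\Gamma_n$. The \emph{restriction property} \cite{SW12,GMQ21}, applied to the squares of the grid, says that given $\CF_n$ the remaining loops form independent copies of $\CLE_\kk$ in the components of $D_n$.

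\subsection{The exploration tree}
Fix $z\in D$. The branch of the exploration tree of $\Gamma$ that targets $z$ is a radial $\SLE_\kk(\kk-6)$, in the generalised sense if $\kk\le4$. Let $V(t)$ be the component containing $z$ of the complement of the branch at time $t$, parameterised so that $\crad(z,V(t))=e^{-t}\crad(z,D)$. The angle between the tip and the force point is a diffusion $\theta$ on $[0,2\pi]$. It starts at $0$, is instantaneously reflected at the endpoints, and in $(0,2\pi)$ satisfies
\begin{equation}\label{eq:sde}
d\theta_t=\frac{\kk-4}{2}\cot(\theta_t/2)\,dt+\sqrt\kk\,dB_t .
\end{equation}
The following properties are part of the construction of CLE from the tree; see \cite{She09,SSW09,MSW14}, and \cite{SW12,WW13} for $\kk\le4$.
\begin{enumerate}[(E1)]
\item If $\tau$ is the first time that $\theta$ equals $2\pi$, then $V(\tau)=s_z$.
\item Let $\sigma$ be a stopping time. On the event $\{\sigma<\tau,\ \theta_\sigma=0\}$, each loop whose filling meets $V(\sigma)$ lies in $\ov{V(\sigma)}$. Given the past, these loops and the rest of the branch form a $\CLE_\kk$ in $V(\sigma)$ and its branch towards $z$.
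\item For $\kk>4$, the branch from $0$ to $\infty$ in the upper half-plane $\h$ is a chordal $\SLE_\kk(\kk-6)$, with driving function $W$, force point $O$ and hulls $K_t$. The conclusion of (E2) holds for $\h\sm K_\sigma$ at any finite stopping time with $W_\sigma=O_\sigma$.
\end{enumerate}
Let $\nu$ be the law of $\tau=\log\big(\crad(z,D)/\crad(z,s_z)\big)$. Schramm, Sheffield and Wilson \cite[Theorem~1 and (3), (4)]{SSW09} proved that
\begin{equation}\label{eq:mgf}
\E[e^{\lambda\tau}]=\frac{-\cos(4\pi/\kk)}{\cos\big(\pi\sqrt{(1-4/\kk)^2+8\lambda/\kk}\big)}\qquad(\lambda<\alpha),
\end{equation}
and gave a series for the density of $\nu$. Its first two terms show that
\begin{equation}\label{eq:density}
\frac{\nu(dt)}{dt}=ae^{-\alpha t}+O(e^{-(\alpha+\kk/4)t})\quad\text{for }t\ge1,\qquad a=-\frac{\kk\cos(4\pi/\kk)}{8\pi}>0 .
\end{equation}

\subsection{The measure on the carpet/gasket}\label{subsec:measure}
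By \cite[Definition~1.1 and Theorem~1.2]{MS24}, the measure $\mu$ is determined by $\Gamma$, is a.s.\ non-zero, and has locally finite mean. If $f$ is conformal, the measure of $f(\Gamma)$ is the pushforward of $|f'|^d\,d\mu$. The restriction of $\mu$ to a component of $D_n$ is the measure of the CLE in that component. Covariance under M\"obius maps forces the mean to be a multiple of $\crad(z,D)^{-\alpha}dz$, which justifies our normalisation.

In Section~\ref{sec:domains} we also use the following results of \cite[Proposition~1.4 and Section~3]{MY26}. Let $K\subset\D$ be compact and $\zeta>0$. Then $\mu(K)$ has moments of all orders, and
\begin{equation}\label{eq:my}
\p\big[\mu(B(z,r))<r^{d+\zeta}\text{ for some }z\in\Uu\cap K\big]\to0\quad\text{faster than any power of }r\text{ as }r\to0.
\end{equation}

\subsection{Pockets at a single scale}
For a CLE in $\D$, let $N_{z,\ee}$ be the number of pockets that are contained in $B(z,6\ee)$ and have diameter at least $\ee/2$.

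\begin{lemma}\label{lem:moments}
For all $q\ge1$ and $\zeta>0$ we have $\|N_{z,\ee}\|_q\le C\ee^{-\zeta}$ for $z\in\C$ and $\ee\in(0,2]$. In particular $N(\ee)$ has moments of all orders for each $\ee>0$.
\end{lemma}

\begin{proof}
Suppose that $\kk>4$. By \cite[Lemma~3.2 and Proposition~4.1]{DM25}, $\Gamma$ can be coupled with a space-filling curve that has two properties. First, each pocket $s$ satisfies $s\subseteq S\subseteq\ov s$ for some segment $S$ of the curve. Second, for all $\xi>1$ and $n\ge1$, outside an event of probability at most $A_{n,\xi}\dd^n$, every segment of diameter at least $\dd$ contains a ball of radius $\dd^\xi$. Open balls in the closures of distinct pockets are disjoint. Taking $\dd=\ee/(2y)$ with $y\ge1$ and comparing areas gives $\p[N_{z,\ee}>C\ee^{2-2\xi}y^{2\xi}]\le A_{n,\xi}y^{-n}$. The bound follows on taking $\xi$ close to $1$ and $n$ large.

Suppose that $\kk\le4$, and restrict the loop soup to $U=\D\cap B(z,7\ee)$. Each pocket counted by $N_{z,\ee}$ is a pocket of the resulting CLE in $U$. By \cite[Theorem~1.2]{ABRW26}, every moment of the sum of the squared diameters of the loops is bounded uniformly over simply connected subdomains of $\D$. Applying this to $(U-z)/(7\ee)$ gives $\|N_{z,\ee}\|_q\le C$.

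For the last claim, a pocket with diameter in $(\dd,2\dd]$ is counted by $N_{z,\dd}$ for some $z\in\dd\Z^2$.
\end{proof}

\subsection{Whitney boxes}
The \emph{box} of level $0$ is $\ov{B(0,1/2)}$, and its \emph{shadow} is $\ov\D$. For $k\ge1$ and each dyadic interval $I\subseteq[0,2\pi]$ of length $2\pi2^{-k}$, we define a box of level $k$ and its shadow by
\[
Q=\{re^{it}\colon1-2^{-k}\le r\le1-2^{-k-1},\ t\in I\},\qquad\wh Q=\{re^{it}\colon1-2^{-k}\le r\le1,\ t\in I\}.
\]
The boxes have bounded hyperbolic diameter, and $\diam(\wh Q)\le8\cdot2^{-k}$.

\section{Renewal structure and crossing estimates}\label{sec:crossing}

\subsection{A renewal step}
Let $T$ be the first time, after $\theta$ has reached $\pi$, at which $\theta\in\{0,2\pi\}$. Put
\[
V=V(T),\qquad\CR=\{\theta_T=0\},\qquad\nu_1(dt)=\p[T\in dt,\ \CR].
\]
On $\CR$ the domain $V$ contains a fresh CLE, and on $\CR^c$ it equals $s_z$.

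\begin{lemma}\label{lem:step}
The measure $\nu_1$ has mass $1/2$, and $\nu=\sum_{n\ge1}\nu_1^{*n}$. There exists $\beta\in(\alpha,1/4)$ with $\E[e^{\beta T}]<\infty$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:sde} is invariant under $\theta\mapsto2\pi-\theta$. By the strong Markov property at the hitting time of $\pi$, we therefore also have $\nu_1(dt)=\p[T\in dt,\ \CR^c]$. Hence $\nu_1$ is half of the law of $T$ and $\nu=\nu_1+\nu_1*\nu$, which gives the first claim. Taking Laplace transforms and using \eqref{eq:mgf}, we get for $\lambda\le0$ that
\[
\E[e^{\lambda T}]=\frac{2\,\E[e^{\lambda\tau}]}{1+\E[e^{\lambda\tau}]}=\frac{-2\cos(4\pi/\kk)}{\cos\big(\pi\sqrt{(1-4/\kk)^2+8\lambda/\kk}\big)-\cos(4\pi/\kk)}.
\]
The denominator is an entire function of $\lambda$. It is positive on $[0,\alpha]$, because there the square root lies in $[0,1/2]$, while $\cos(4\pi/\kk)<0$. By Landau's theorem, the abscissa of convergence of the Laplace transform of a positive measure is a singular point. It must therefore exceed $\alpha$.
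\end{proof}

\subsection{Crossings near the boundary}
Any positive exponent will be enough in the next two lemmas.

\begin{lemma}\label{lem:boundary}
There exists $b>0$ such that for $x\in\partial\D$ and $0<r\le\dd$, the probability that some loop of a CLE in $\D$ crosses $A(x;r,\dd)$ is at most $C(r/\dd)^b$.
\end{lemma}

\begin{proof}
Let $v(y)$ be the probability that some loop of a CLE in $\h$ crosses $A(0;1,y)$, with $v=1$ on $(0,1]$. After a M\"obius map and scaling, it is enough to show that $v(y)\le Cy^{-b}$.

\textit{Case 1. $\kk>4$.}
The branch in (E3) is a transient continuous curve that hits both boundary half-lines arbitrarily far from $0$ \cite{MS16}. We can thus fix $t_0$ such that the event $S=\{\h\cap B(0,2)\subseteq K_{t_0}\}$ has probability at least $1/2$. Let $\sigma$ be the first time after $t_0$ at which $W=O$, and let $\Theta=\max(2,\sup_{w\in K_\sigma}|w|)$.

The process $|W-O|/\sqrt\kk$ is a Bessel process of dimension $3-8/\kk\in(1,2)$, so $\p[\sigma>y]$ decays as a power of $y$. The function $W$ is a linear combination of this process and a Brownian motion, and $\sup_{w\in K_y}|w|\le4\max(\sqrt y,\sup_{t\le y}|W_t|)$ \cite[Lemma~4.13]{Law05}. Hence $\p[\sup_{w\in K_y}|w|>y]\le Cy^{-1/2}$, and $\Theta$ has a finite positive moment. By dominated convergence we can choose $b>0$ with
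\[
\E[\Theta^b]<\infty,\qquad\E[(8\Theta)^b;S^c]\le3/4 .
\]
Suppose that $\Theta<y/6$ and that a loop crosses $A(0;1,y)$. By (E3) it belongs to the CLE in $\h\sm K_\sigma$, and so $S$ fails. The Loewner map $g_\sigma$ moves points by at most $3\Theta$ \cite[Corollary~3.44]{Law05}, so the image of the loop crosses $A(0;4\Theta,y/2)$. Therefore
\[
v(y)\le\p[\Theta\ge y/6]+\E\big[v(y/(8\Theta));S^c\big].
\]
The finite quantity $m=\sup_{0<y\le Y}y^bv(y)$ thus satisfies $m\le6^b\E[\Theta^b]+3m/4$, and is bounded uniformly in $Y$.

\textit{Case 2. $\kk\le4$.}
Let $v_*(y)\ge v(y)$ be the probability that some cluster of the loop soup in $\h$ crosses $A(0;1,y)$. Every cluster lies in the filling of a CLE loop. Local finiteness, and the fact that these loops avoid $\partial\h\cup\{\infty\}$, give $v_*(y)\to0$ as $y\to\infty$.

Fix a large $M$ and put $A_k=\{M^k\le|w|<M^{k+1}\}$. Call a Brownian loop \emph{long} if it meets at least three of these annuli. For $j\ge2$, the Brownian loop measure of the loops in $\h$ that meet both $A_k$ and $A_{k+j}$ is at most $CM^{-2(j-1)}$, by the bubble decomposition of \cite{LW04}. Let $J$ be the number of $k\in\{1,\dots,n\}$ for which $A_k$ meets a long loop. The exponential formula for Poisson processes gives
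\[
\log\E[e^J]\le C\sum_{j\ge2}(n+j)e^{j+1}M^{-2(j-1)}\le n/4
\]
when $M$ is large. Hence $\p[J\ge n/2]\le e^{-n/4}$.

Let $E_k$ be the event that $A(0;2M^k,M^{k+1}/2)$ is crossed by a chain of Brownian loops, each of which meets $A_k$ and is not long. Then $\p[E_k]\le v_*(M/4)$. The $E_k$ with $k$ even are independent, as are those with $k$ odd. If a cluster crosses $A(0;1,M^{n+1})$, then $E_k$ occurs for each $k\in\{1,\dots,n\}$ not counted by $J$. It follows that $v_*(M^{n+1})\le e^{-n/4}+2^nv_*(M/4)^{n/4}$, which decays exponentially in $n$ once $M$ is large.
\end{proof}

To extend this to rough domains, we use an elementary version of the classical fact that a univalent function is large only near a small part of the circle \cite[Chapter~9]{Pom92}.

\begin{lemma}\label{lem:rough}
Let $D$ be simply connected, $z\in D$, $R=\crad(z,D)$ and $y\ge1$. The probability that some loop of a CLE in $D$ crosses $A(z;R/8,yR)$ is at most $Cy^{-b/3}$.
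\end{lemma}

\begin{proof}
We may assume that $y$ is large, $z=0$ and $R=1$. Let $f\colon\D\to D$ be conformal with $f(0)=0$ and $f'(0)=1$. By the growth theorem, $f^{-1}(B(0,1/8))\subseteq B(0,1/2)$, and $|f|\le4^{k+1}$ on boxes of level at most $k$.

For a box $Q$ of level $k\ge1$, let $\mathrm{osc}(Q)$ be the oscillation of $\log|f|$ on $Q$. As $|f'/f|^2$ is subharmonic, $\mathrm{osc}(Q)^2$ is at most a constant times the integral of $|f'/f|^2$ over the $2^{-k-2}$-neighbourhood of $Q$. These neighbourhoods have bounded overlap, and $f$ maps their union injectively into $\{c\le|w|\le4^{k+2}\}$. Changing variables, we find
\[
\sum_{Q\text{ of level }k}\mathrm{osc}(Q)^2\le C\int_{c\le|w|\le4^{k+2}}|w|^{-2}\,dw\le Ck .
\]
Call $Q$ \emph{bad} if $\mathrm{osc}(Q)\ge k^{-2}$. There are at most $Ck^5$ bad boxes of level $k$.

Let $k_0$ be the largest integer with $4^{k_0+1}e^2\le y$, and suppose that $w\in\D$ has $|f(w)|>y$. Along the radius from the circle $\partial B(0,1-2^{-k_0-1})$ to $w$, the function $\log|f|$ increases by more than $2>\sum_kk^{-2}$. So $w$ lies in the shadow of a bad box of level greater than $k_0$. The preimage of a crossing loop must therefore meet both $B(0,1/2)$ and such a shadow. By Lemma~\ref{lem:boundary}, this has probability at most $C\sum_{k>k_0}k^52^{-bk}\le Cy^{-b/3}$.
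\end{proof}

\subsection{Long loops near an interior point}
By \eqref{eq:density}, the probability that $\Uu$ meets $B(z,r)$ is of order $(r/(1-|z|))^\alpha$. Requiring a long loop to meet this ball costs an extra power.

\begin{proposition}\label{prop:long}
There exists $\gamma>0$ such that for $z\in\D$ and $0<r\le\dd\le1-|z|$,
\[
\p[\text{some loop crosses }A(z;r,\dd)]\le C\Big(\frac r{1-|z|}\Big)^\alpha\Big(\frac r\dd\Big)^\gamma .
\]
\end{proposition}

\begin{proof}
Let $R=\crad(z,\D)\ge1-|z|$. A crossing forces $\crad(z,s_z)<4r$, which has probability at most $C(r/R)^\alpha$. So we may assume that $\dd/r$ is large. Choose $\rho\in(8r,\dd]$ and put $t=\log(R/\rho)\ge0$.

Iterating the renewal step gives domains $\D=V_0\supseteq V_1\supseteq\dots\supseteq V_J=s_z$, where $V_n$ contains a fresh CLE for $n<J$. Write $\crad(z,V_n)=Re^{-S_n}$. By Lemma~\ref{lem:step}, $\sum_{n\ge0}\p[n<J,\ S_n\in dx]=(\dd_0+\nu)(dx)$. If there is a crossing then $S_J=\tau>t$. On the event $\{\tau>t\}$, let $n_*$ be the first index with $S_{n_*}>t$.

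The probability that $\tau>t$ and $\crad(z,V_{n_*})\le8r$ is at most
\[
\int_{[0,t]}\p\Big[T\ge\log\frac R{8r}-x\Big](\dd_0+\nu)(dx)\le C\Big(\frac rR\Big)^\beta e^{(\beta-\alpha)t}=C\Big(\frac rR\Big)^\alpha\Big(\frac r\rho\Big)^{\beta-\alpha},
\]
by Lemma~\ref{lem:step} and \eqref{eq:density}. Suppose instead that $\crad(z,V_{n_*})\in(8r,\rho)$. Then $B(z,r)\subseteq V_{n_*}$, so a crossing requires $n_*<J$ and must be made by a loop of the fresh CLE in $V_{n_*}$. By Lemma~\ref{lem:rough}, this has conditional probability at most $C(\rho/\dd)^{b'}$, where $b'=b/3$. As $\p[\tau>t]\le C(\rho/R)^\alpha$, the probability of a crossing is at most
\[
C\Big(\frac rR\Big)^\alpha\bigg[\Big(\frac r\rho\Big)^{\beta-\alpha}+\Big(\frac\rho r\Big)^\alpha\Big(\frac\rho\dd\Big)^{b'}\bigg].
\]
Take $\rho=r(\dd/r)^{b'/(\beta+b')}$. Both terms in the bracket then equal $(r/\dd)^\gamma$ with $\gamma=b'(\beta-\alpha)/(\beta+b')$.
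\end{proof}

\begin{lemma}\label{lem:lower}
We have $\E[N(\ee)]\ge c\,\ee^{-d}$ for all small $\ee$.
\end{lemma}

\begin{proof}
Let $|z|\le1/2$. By \eqref{eq:density}, the event $\{4\ee\le\crad(z,s_z)\le8\ee\}$ has probability at least $c\ee^\alpha$, and on it $\diam(s_z)>\ee$. If in addition $\diam(s_z)>2M\ee$, then some loop crosses $A(z;9\ee,M\ee)$, which has probability at most $C\ee^\alpha M^{-\gamma}$. Fix $M$ large and integrate over $z$. We find that the pockets with diameter in $(\ee,2M\ee]$ have expected total area at least $c\ee^\alpha$. Each of them has area at most $C\ee^2$.
\end{proof}

\section{The expected number of pockets near a point}\label{sec:onepoint}

Fix a Lipschitz function $\omega\ge0$ with support in $\D$ and integral $1$. In this section and the next, $\chi$ is a function with values in $[0,1]$, support in $[1,4]$ and Lipschitz constant at most $L$, where $L\ge1$. Constants do not depend on $\chi$ or $L$. Define the smoothed local count
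\[
\Phi_{z,\ee}=\sum_s\omega\Big(\frac{x(s)-z}\ee\Big)\,\chi\Big(\frac{\diam(s)}\ee\Big),
\]
where the sum is over pockets. The point $x(s)$ lies in the closed convex hull of $s$. So only pockets contained in $\ov{B(z,5\ee)}$ contribute, and in $\D$ we have
\begin{equation}\label{eq:phi_moments}
0\le\Phi_{z,\ee}\le CN_{z,\ee},\qquad\|\Phi_{z,\ee}\|_q\le C\ee^{-\zeta}\quad(q\ge1,\ \zeta>0,\ \ee\le2).
\end{equation}
Note also that $\Phi_{z,\ee}=0$ if $B(z,6\ee)$ lies in a single pocket. We write $\E_D$ for expectation with respect to a CLE in $D$.

\begin{proposition}\label{prop:onepoint}
There exist $u_0,\eta_0>0$, and for each $\chi$ a number $c(\chi)\in[0,CL]$, with the following property. If $D$ is simply connected, $z\in D$ and $u=\ee/\crad(z,D)\le u_0$, then
\[
\big|\E_D[\Phi_{z,\ee}]-c(\chi)u^\alpha\big|\le CLu^{\alpha+\eta_0}.
\]
\end{proposition}

\begin{proof}
Put $G(t)=\E_\D[\Phi_{0,e^{-t}}]$ for $t\ge0$, and $G(t)=0$ for $t<0$.

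\textit{Step 1. Reduction to the disk.}
Let $R=\crad(z,D)$, let $f\colon\D\to D$ be conformal with $f(0)=z$ and $f'(0)=R$, and let $\Gamma$ be a CLE in $\D$. Then $|f(w)-z-Rw|\le CR|w|^2$ for $|w|\le1/2$. Suppose that a pocket $s$ contributes to $\Phi_{0,u}(\Gamma)$, or that $f(s)$ contributes to $\Phi_{z,\ee}(f(\Gamma))$. If $u_0\le1/24$ is small enough, then $s$ is counted by $N_{0,u}$, and the sets $s/u$ and $(f(s)-z)/\ee$ are within Hausdorff distance $Cu$. Both $x(\cdot)$ and $\diam(\cdot)$ are Lipschitz for this distance. The two sums therefore differ by at most $CLuN_{0,u}$, and Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:distortion}
\big|\E_D[\Phi_{z,\ee}]-G(\log(1/u))\big|\le CLu^{1/2}.
\end{equation}

\textit{Step 2. The renewal equation.}
Fix $\beta_1\in(\alpha,\beta)$ and let $H=G-G*\nu_1$. We claim that
\begin{equation}\label{eq:H}
|H(t)|\le CLe^{-\beta_1t}\qquad(t\ge0).
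\end{equation}
This is clear for $t\le t_0:=\log(1/u_0)$. For $t>t_0$, put $\ee=e^{-t}$ and perform one renewal step in $\D$ towards $0$. On $\{T\le t-t_0\}$ we have $B(0,6\ee)\subseteq V$. If also $\CR$ fails, then $\Phi_{0,\ee}=0$. If $\CR$ holds, then $\Phi_{0,\ee}$ is computed from the fresh CLE in $V$, so by \eqref{eq:distortion} its conditional mean is $G(t-T)+O(Le^{-(t-T)/2})$. Since $\beta<1/2$, it follows that
\[
|H(t)|\le\E[\Phi_{0,\ee};T>t-t_0]+\p[T>t-t_0]\sup_{y\le t_0}G(y)+CL\,\E[e^{-\beta(t-T)}].
\]
The last two terms are at most $CLe^{-\beta t}$ by Lemma~\ref{lem:step}. By H\"older's inequality and \eqref{eq:phi_moments}, the first is at most $Ce^{\zeta t}e^{-\beta(1-1/q)t}$. Taking $q$ large and $\zeta$ small proves \eqref{eq:H}.

\textit{Step 3. Solving the equation.}
The function $G$ is locally bounded and $\nu_1$ has mass $1/2$. Iterating $G=H+G*\nu_1$ and using Lemma~\ref{lem:step}, we obtain $G=H+H*\nu$. By \eqref{eq:density}, $\nu(dx)=ae^{-\alpha x}dx+\nu'(dx)$ on $[0,\infty)$, where $\int e^{\beta_1x}|\nu'|(dx)<\infty$. With \eqref{eq:H} this yields
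\[
G(t)=c(\chi)e^{-\alpha t}+O(Le^{-\beta_1t}),\qquad c(\chi)=a\int_0^\infty e^{\alpha y}H(y)\,dy .
\]
Here $c(\chi)\ge0$ because $G\ge0$. Combining this with \eqref{eq:distortion} proves the proposition, with $\eta_0=\beta_1-\alpha$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section $\Gamma$ is a CLE in $\D$, and $\ff\colon\C\to[0,1]$ is $1$-Lipschitz. For $z\in D_n$, let $R_n(z)$ be the conformal radius, seen from $z$, of the component of $D_n$ containing $z$. Set
\[
m_n(z)=R_n(z)^{-\alpha}\one_{z\in D_n},\qquad M_n(\ff)=\int_\D\ff(z)m_n(z)\,dz .
\]

\begin{lemma}\label{lem:martingale}
For $z\in\D\sm\Lambda_n$ we have $\E[m_n(z)]=\crad(z,\D)^{-\alpha}$. Moreover, $M_n(\ff)=\E[\mu(\ff)\mid\CF_n]$, and $M_n(\ff)\to\mu(\ff)$ in $L^1$.
\end{lemma}

\begin{proof}
Let $F(t)=\p[\tau>t]$. Then $F(t)\le Ce^{-\alpha t}$ for all real $t$, and $e^{\alpha t}F(t)\to a/\alpha$ as $t\to\infty$. By the restriction property,
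\[
F\Big(\log\frac{\crad(z,\D)}r\Big)=\p\big[z\notin D_n,\ \crad(z,s_z)<r\big]+\E\Big[F\Big(\log\frac{R_n(z)}r\Big);z\in D_n\Big].
\]
On the event in the first term on the right, some loop meets both $\Lambda_n$ and $B(z,r)$. That term is therefore $o(r^\alpha)$ as $r\to0$, by Proposition~\ref{prop:long}. Divide by $r^\alpha$ and let $r\to0$. Fatou's lemma shows that $m_n(z)$ is integrable, and dominated convergence then gives the first claim.

By Section~\ref{subsec:measure}, $\E[\mu(\ff\one_{D_n})\mid\CF_n]=M_n(\ff)$. Taking $\ff=1$ and using the first claim, we get $\E[\mu(D_n)]=\E[\mu(\D)]<\infty$. So $\mu(\D\sm D_n)=0$ a.s., which proves the second claim. The $\CF_n$ increase, and they generate $\sigma(\Gamma)$ because each loop belongs to $\Gamma_n$ for large $n$. The last claim now follows from martingale convergence.
\end{proof}

We next compare $M_n(\ff)$ with the smoothed count
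\[
Y^\chi_\ee(\ff)=\ee^d\sum_s\ff(x(s))\,\chi(\diam(s)/\ee).
\]

\begin{proposition}\label{prop:lln}
There exist $\ee_0>0$ and $\eta_1\in(0,1)$ such that if $\ee\le\ee_0$ and $\ee^{1/4}/4\le2^{-n}\le\ee^{1/4}$, then
\[
\big\|Y^\chi_\ee(\ff)-c(\chi)M_n(\ff)\big\|_1\le CL\ee^{\eta_1}.
\]
\end{proposition}

\begin{proof}
\textit{Setup.}
We abbreviate $\Phi_z=\Phi_{z,\ee}$, which vanishes unless $|z|<1+\ee$. Since $d=2-\alpha$ and $\ff$ is $1$-Lipschitz, integrating the definition of $\Phi_z$ gives
\[
\Big|Y_\ee^\chi(\ff)-\ee^{-\alpha}\int\ff(z)\Phi_z\,dz\Big|\le\ee^{1-\alpha}\int\Phi_z\,dz .
\]
By \eqref{eq:phi_moments}, the right side has mean at most $C\ee^{1/2}$. It remains to compare $\ee^{-\alpha}\int\ff\,\Phi_z\,dz$ with $c(\chi)\int\ff\,m_n\,dz$. Recall that $c(\chi)\le CL$. Put
\[
Z=\{z\in\D\colon\dist(z,\Lambda_n\cup\partial\D)\ge2\ee^{1/2}\},\qquad r=\ee^{1-\lambda},\qquad\lambda=\frac\gamma{4(\alpha+\gamma)}<\frac14 .
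\]
We take $\ee_0$ so small that $\ee/u_0\le r\le\ee^{1/2}$.

\textit{Step 1. Points near the grid or the circle.}
The set $B(0,1+\ee)\sm Z$ has area at most $C2^n\ee^{1/2}\le C\ee^{1/4}$. We apply \eqref{eq:phi_moments} with $\zeta=1/10$, recalling that $\alpha<1/7$, and we apply Lemma~\ref{lem:martingale} together with the Cauchy--Schwarz inequality. This gives
\[
\ee^{-\alpha}\,\E\int_{\C\sm Z}\Phi_z\,dz\le C\ee^{1/4-1/7-1/10},\qquad\E\int_{\D\sm Z}m_n(z)\,dz\le C\ee^{1/8}.
\]
Both exponents are positive.

\textit{Step 2. Points near the loops of $\Gamma_n$.}
For $z\in Z$, let $\CB_z\in\CF_n$ be the event that some loop of $\Gamma_n$ meets $B(z,r)$. Such a loop crosses $A(z;r,\ee^{1/2})$. By Proposition~\ref{prop:long} and the choice of $\lambda$,
\[
\p[\CB_z]\le C(1-|z|)^{-\alpha}\ee^{\alpha+\gamma/4}.
\]
H\"older's inequality and \eqref{eq:phi_moments}, with $q$ large and $\zeta$ small, then give
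\[
\ee^{-\alpha}\E[\Phi_z;\CB_z]\le C(1-|z|)^{-\alpha}\ee^{\gamma/8}.
\]
On $\CB_z\cap\{z\in D_n\}$, the distance from $z$ to $\partial D_n$ lies in $[2^{-j-1}r,2^{-j}r)$ for some $j\ge0$. In that case $m_n(z)\le(2^{-j-1}r)^{-\alpha}$, and some loop crosses $A(z;2^{-j}r,\ee^{1/2})$. Using Proposition~\ref{prop:long} again,
\[
\E[m_n(z);\CB_z]\le C(1-|z|)^{-\alpha}\sum_{j\ge0}\big(2^{-j}r\ee^{-1/2}\big)^\gamma\le C(1-|z|)^{-\alpha}\ee^{\gamma/4}.
\]
The factor $(1-|z|)^{-\alpha}$ is integrable over $\D$.

\textit{Step 3. The conditional mean.}
Let $z\in Z$ and suppose that $\CB_z$ fails. There are two possibilities. The ball $B(z,r)$ may lie in a pocket of a loop of $\Gamma_n$, in which case $\Phi_z=m_n(z)=0$. Otherwise it lies in $D_n$. Then $R_n(z)\ge r$, and $\Phi_z$ is computed from the CLE in the component of $D_n$ containing $z$. In both cases, Proposition~\ref{prop:onepoint} and the restriction property give
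\[
\big|\ee^{-\alpha}\E[\Phi_z\mid\CF_n]-c(\chi)m_n(z)\big|\le CL\,m_n(z)(\ee/r)^{\eta_0}=CL\,m_n(z)\,\ee^{\lambda\eta_0}.
\]
By Lemma~\ref{lem:martingale}, the integral of the right side over $Z$ has mean at most $CL\ee^{\lambda\eta_0}$.

\textit{Step 4. The fluctuations.}
For each of the at most $C4^n$ squares $S$ of the grid that meet $\D$, let
\[
X_S=\ee^{-\alpha}\int_{Z\cap S}\ff(z)\Phi_z\one_{\CB_z^c}\,dz .
\]
Given $\CF_n$, the variable $X_S$ depends only on the CLEs in the components of $D_n\cap S$. So the $X_S$ are conditionally independent. By \eqref{eq:phi_moments} we have $\|X_S\|_2\le C4^{-n}\ee^{-\alpha-1/10}$. Therefore
\[
\Big\|\sum_S\big(X_S-\E[X_S\mid\CF_n]\big)\Big\|_2\le\Big(\sum_S\|X_S\|_2^2\Big)^{1/2}\le C2^{-n}\ee^{-\alpha-1/10}\le C\ee^{1/4-1/7-1/10}.
\]
Adding the errors from the four steps completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
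For $h\in(0,1]$, define
\[
\vartheta_h(y)=\min\big(1,(y-1)^+/h\big),\qquad\chi_h(y)=\vartheta_h(y)-\vartheta_h(y/2).
\]
Then $\chi_h$ is an admissible choice of $\chi$ with $L=2/h$, and $\vartheta_h(y)=\sum_{k\ge0}\chi_h(2^{-k}y)$. Let
\[
N_\ff(\ee)=\sum_{\diam(s)>\ee}\ff(x(s)),\qquad N^h_\ff(\ee)=\sum_s\ff(x(s))\,\vartheta_h(\diam(s)/\ee).
\]
These satisfy
\begin{equation}\label{eq:sandwich}
N_\ff^h(\ee)\le N_\ff(\ee)\le N_\ff^h\Big(\frac\ee{1+h}\Big),\qquad\ee^dN^h_\ff(\ee)=\sum_{k\ge0}2^{-kd}\,Y^{\chi_h}_{2^k\ee}(\ff).
\end{equation}

\textit{Step 1. Convergence of the smoothed counts.}
We first note that $c(\chi_1)>0$. If not, Proposition~\ref{prop:lln} and \eqref{eq:sandwich} would give $\E[N(\ee)]=O(\ee^{-d+\eta_1})$, contradicting Lemma~\ref{lem:lower}.

Now apply Proposition~\ref{prop:lln} with $\chi=\chi_1$ and $\ee=2^{-4n}$, for which both $n$ and $n+1$ are allowed indices. This gives $\|M_{n+1}(\ff)-M_n(\ff)\|_1\le C2^{-4n\eta_1}$. By Lemma~\ref{lem:martingale}, the same bound holds for $\|M_n(\ff)-\mu(\ff)\|_1$. Hence, for every admissible $\chi$,
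\[
\|Y^\chi_\ee(\ff)-c(\chi)\mu(\ff)\|_1\le CL\ee^{\eta_1}.
\]
This holds for all $\ee>0$, since for $\ee>\ee_0$ it follows from Lemma~\ref{lem:moments}. Put $c^{(h)}=c(\chi_h)/(1-2^{-d})$. Summing over $k$ in \eqref{eq:sandwich}, and using $\eta_1<d$, we obtain
\begin{equation}\label{eq:smoothed}
\|\ee^dN^h_\ff(\ee)-c^{(h)}\mu(\ff)\|_1\le Ch^{-1}\ee^{\eta_1}.
\end{equation}

\textit{Step 2. Removing the smoothing.}
Take $\ff=1$. By \eqref{eq:sandwich} and \eqref{eq:smoothed}, as $\ee\to0$ all limit points of $\ee^d\E[N(\ee)]/\E[\mu(\D)]$ lie in $[c^{(h)},(1+h)^dc^{(h)}]$, for every $h\in(0,1]$. So this ratio has a limit $c_\kk$. Moreover, $0<c^{(1)}\le c_\kk<\infty$ and $|c^{(h)}-c_\kk|\le Ch$. Return to general $\ff$, and choose $h=\ee^{\eta_2}$ with $\eta_2=\eta_1/2$ in \eqref{eq:sandwich} and \eqref{eq:smoothed}. We get
\begin{equation}\label{eq:L1}
\|\ee^dN_\ff(\ee)-c_\kk\mu(\ff)\|_1\le C\ee^{\eta_2}\qquad(0<\ee\le1).
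\end{equation}

\textit{Step 3. Almost sure convergence.}
Let $\eta=\eta_2/4$ and $\ee_j=j^{-1/\eta}$. By \eqref{eq:L1},
\[
\p\big[|\ee_j^dN_\ff(\ee_j)-c_\kk\mu(\ff)|>j^{-2}\big]\le Cj^{-2}.
\]
By the Borel--Cantelli lemma, a.s.\ only finitely many of these events occur. Since $N_\ff$ is monotone and $\ee_j/\ee_{j+1}=1+O(\ee_j^\eta)$, it follows that a.s.\ $\ee^dN_\ff(\ee)=c_\kk\mu(\ff)+O(\ee^\eta)$.

With $\ff=1$ this is \eqref{eq:main}. Applying it to a countable family of functions $\ff$ whose span is dense in $C(\ov\D)$ gives the weak convergence. Finally, the summability criterion follows from $\sum_k\diam(s_k)^p=\int_0^2p\ee^{p-1}N(\ee)\,d\ee$ and $0<\mu(\D)<\infty$.
\end{proof}

\section{Arbitrary domains}\label{sec:domains}

We first prove a maximal inequality in the interior of the disk. For $K\subset\D$, let $N^K(\ee)$ be the number of pockets of diameter greater than $\ee$ that are contained in $K$.

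\begin{lemma}\label{lem:maximal}
If $K\subset\D$ is compact, then $\sup_{\ee>0}\ee^dN^K(\ee)$ has moments of all orders.
\end{lemma}

\begin{proof}
Choose a Lipschitz function $\ff\colon\C\to[0,1]$ with compact support in $\D$ that equals $1$ on the convex hull of $K$. Then $N^K\le N_\ff$, and \eqref{eq:L1} applies to a constant multiple of $\ff$.

For small $\dd$, every pocket with $\ff(x(s))>0$ and diameter in $(\dd,2\dd]$ has its boundary in $\Uu\cap K'$, for a fixed compact set $K'\subset\D$. It is therefore counted by $N_{z,\dd}$ for some $z$ in the set $P_\dd$ of points of $\dd\Z^2$ within distance $\dd$ of $\Uu\cap K'$. We always have $\#P_\dd\le C\dd^{-2}$. Outside the event in \eqref{eq:my}, taken with $K'$ and $r=\dd$, we have $\#P_\dd\le C\dd^{-d-\zeta}\mu(K'')$, where $K''\subset\D$ is a compact neighbourhood of $K'$. Hence $\|\#P_\dd\|_q\le C\dd^{-d-\zeta}$ for all $q$ and $\zeta$.

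Lemma~\ref{lem:moments}, used with a large exponent, also shows that the maximum of $N_{z,\dd}$ over $z\in\dd\Z^2\cap\D$ has $L^q$ norm at most $C\dd^{-\zeta}$. Multiplying these bounds and summing over dyadic $\dd$, we get $\|\ee^dN_\ff(\ee)\|_q\le C\ee^{-\zeta}$ for all $q$ and $\zeta$.

Let $\Delta_k=2^{-kd}N_\ff(2^{-k})-c_\kk\mu(\ff)$. We have just shown that $\|\Delta_k\|_{2q}\le C2^{k\zeta}$, while $\|\Delta_k\|_1\le C2^{-k\eta_2}$ by \eqref{eq:L1}. Interpolating, with $\zeta$ small, shows that $\|\Delta_k\|_q$ decays exponentially. By monotonicity, $\sup_\ee\ee^dN_\ff(\ee)\le2^d\big(c_\kk\mu(\ff)+\sum_{k\ge0}|\Delta_k|\big)$, which lies in $L^q$.
\end{proof}

Let $f\colon\D\to D$ be conformal. We realise the CLE in $D$ as $f(\Gamma)$, where $\Gamma$ is a CLE in $\D$. Its pockets are the sets $f(s)$, and $\mu_D(D)=\int|f'|^d\,d\mu$. For each box $Q$, fix a point $z_Q\in Q$ and an automorphism $\psi_Q$ of $\D$ with $\psi_Q(z_Q)=0$, and let $a_Q=\crad(f(z_Q),D)$. By Koebe distortion,
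\begin{equation}\label{eq:whitney}
\diam(f(Q))\asymp a_Q,\qquad\Area(f(Q))\asymp a_Q^2,\qquad I_p(D)\asymp\sum_Qa_Q^p .
\end{equation}

We bound $\diam(f(s))$ by chaining through the boxes whose shadows meet $s$, in the spirit of \cite{JS00}. Fix $\zeta>0$, and let $Q$ have level $k$. A pocket $s$ is \emph{$Q$-small} if it meets $Q$ and $\diam(s)<2^{-k-2}$. It is \emph{$Q$-large} if it meets $\wh Q$ and $\diam(s)\ge2^{-k-2}$. Define
\[
t_Q(s)=\begin{cases}2^k\diam(s)&\text{if $s$ is $Q$-small},\\(2^{k+2}\diam(s))^\zeta&\text{if $s$ is $Q$-large},\\0&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{lem:chain}
Let $p>d$ and $q\ge1$, and let $0<\zeta<b/(2pq)$. Then
\begin{equation}\label{eq:chain}
\diam(f(s))\le C\sup_Qa_Qt_Q(s)\quad\text{for every pocket }s,
\end{equation}
with $C$ independent of $f$. Moreover, the random variables
\[
X_Q=\sup_{y>0}y^d\,\#\{s\colon t_Q(s)>y\}+\sum_st_Q(s)^p
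\]
satisfy $\sup_Q\|X_Q\|_q<\infty$.
\end{lemma}

\begin{proof}
\textit{Step 1. The diameter bound.}
If $s$ is $Q$-small for some $Q$, then \eqref{eq:chain} follows from Koebe distortion. Otherwise, let $k_0\ge0$ be minimal with $\diam(s)\ge2^{-k_0-2}$. Every box that meets $s$ has level at least $k_0$. Given $w,w'\in s$, move each of them radially inwards until its modulus is $1-2^{-k_0}$. The two endpoints are within bounded hyperbolic distance of each other. Each of the two paths is covered by one box per level $k\ge k_0$, and the shadows of these boxes meet $s$. For such a box $Q$ of level $k$, the pocket $s$ is $Q$-large and $t_Q(s)\ge2^{(k-k_0)\zeta}$. So \eqref{eq:whitney} gives
\[
|f(w)-f(w')|\le C\sum_{k\ge k_0}2^{-(k-k_0)\zeta}\sup_Qa_Qt_Q(s),
\]
which proves \eqref{eq:chain}.

\textit{Step 2. Small pockets.}
If $s$ is $Q$-small, then $\psi_Q(s)$ lies in a fixed compact set $K\subset\D$ and has diameter comparable to $t_Q(s)$. Since $p>d$, the $Q$-small pockets contribute to $X_Q$ at most a constant times $\sup_\ee\ee^dN^K(\ee)$, evaluated for the CLE $\psi_Q(\Gamma)$. This is bounded in $L^q$ by Lemma~\ref{lem:maximal}.

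\textit{Step 3. Large pockets.}
Let $Q$ have level $k$. For $j\ge0$, let $n_j$ be the number of $Q$-large pockets with $2^j\le2^{k+2}\diam(s)<2^{j+1}$. The $Q$-large pockets contribute at most $C\sum_j2^{j\zeta p}n_j$ to $X_Q$.

Choose $x\in\wh Q\cap\partial\D$ and let $\rho=\min(1,2^{j-k})$. The pockets counted by $n_j$ lie in $B(x,C\rho)$ and have diameter at least $\rho/4$. An automorphism of $\D$ taking $(1-\rho)x$ to $0$ maps them to sets of diameter at least a constant $c>0$. Thus $\|n_j\|_{2q}\le C$ by Lemma~\ref{lem:moments}.

If $s$ is such a pocket, then $\partial s$ meets $\wh Q$, because $\wh Q$ is connected and contains $x\notin s$. For large $j$, the loop surrounding $s$ therefore crosses $A(x;9\cdot2^{-k},2^{j-k-4})$. Hence $\p[n_j\ne0]\le C2^{-bj}$ by Lemma~\ref{lem:boundary}. The Cauchy--Schwarz inequality gives $\|n_j\|_q\le C2^{-bj/(2q)}$. By the choice of $\zeta$, the series $\sum_j2^{j\zeta p}\|n_j\|_q$ is bounded uniformly in $Q$.
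\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domains}]
\textit{Step 1. Upper bounds.}
Let $p>d$ and $q\ge1$; for part (ii) we may take $p=2$. By \eqref{eq:chain},
\begin{equation}\label{eq:upper}
\sum_s\diam(f(s))^p\le C\sum_Qa_Q^pX_Q,\qquad\sup_{\ee>0}\ee^dN_D(\ee)\le C\sum_Qa_Q^dX_Q .
\end{equation}
By Minkowski's inequality, Lemma~\ref{lem:chain} and \eqref{eq:whitney}, the right sides have $L^q$ norms at most $CI_p(D)$ and $CI_d(D)$ respectively.

\textit{Step 2. Lower bounds.}
For $M>1$, let $G_Q$ be the event that $B(0,1-1/M)$ contains a pocket of $\psi_Q(\Gamma)$ of diameter at least $1/M$, and has mass at least $1/M$ for the measure of $\psi_Q(\Gamma)$. The probability $1-\dd_M$ of this event does not depend on $Q$. By Theorem~\ref{thm:main} and the positivity of $\mu(\D)$, we have $\dd_M\to0$ as $M\to\infty$. For fixed $M$, the sets $\psi_Q^{-1}(B(0,1-1/M))$ have bounded overlap. Koebe distortion therefore gives
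\[
\sum_s\diam(f(s))^p\ge c_M\sum_Qa_Q^p\one_{G_Q},\qquad\mu_D(D)\ge c_M\sum_Qa_Q^d\one_{G_Q}.
\]
Taking expectations proves the lower bound in (i).

For any finite family of boxes, Markov's inequality shows that $\sum a_Q^p\one_{G_Q}\ge\frac12\sum a_Q^p$ with probability at least $1-2\dd_M$. So if $I_p(D)=\infty$, then $\sum_s\diam(f(s))^p=\infty$ with probability at least $1-2\dd_M$ for every $M$, and hence a.s. In the same way, $\mu_D(D)=\infty$ a.s.\ if $I_d(D)=\infty$. If $I_d(D)<\infty$, then $\mu_D(D)$ is a.s.\ finite, since its mean is $I_d(D)$.

\textit{Step 3. Convergence.}
Let $r_m=1-2^{-m-2}$, and let $N^{(m)}(\ee)$ count the pockets with $|x(s)|\le r_m$ and $\diam(f(s))>\ee$. Among pockets with $|x(s)|\le r_m$ we have $\diam(f(s))=(1+o(1))|f'(x(s))|\diam(s)$, uniformly as $\diam(s)\to0$. Partition $\ov{B(0,r_m)}$ by a fine grid, so that $|f'|$ is almost constant on each piece. The boundaries of the pieces are a.s.\ $\mu$-null. The weak convergence in Theorem~\ref{thm:main}, applied on each piece, shows that a.s.
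\begin{equation}\label{eq:local}
\ee^dN^{(m)}(\ee)\to c_\kk\int_{B(0,r_m)}|f'|^d\,d\mu .
\end{equation}
Letting $m\to\infty$ gives $\liminf_{\ee\to0}\ee^dN_D(\ee)\ge c_\kk\mu_D(D)>0$. This proves (ii) when $I_d(D)=\infty$. It also shows that $\sum_s\diam(f(s))^p=\infty$ for $p\le d$, which completes the proof of (i).

Finally, suppose that $I_d(D)<\infty$. If $\diam(f(s))>\ee$, then by \eqref{eq:chain} there is a box $Q$ with $Ca_Qt_Q(s)>\ee$. If $Q$ has level at most $m$, then either $s$ is $Q$-small, so that $|x(s)|\le r_m$, or $s$ is one of the finitely many pockets of diameter at least $2^{-m-2}$. Consequently
\[
\limsup_{\ee\to0}\ee^d\big(N_D(\ee)-N^{(m)}(\ee)\big)\le C\sum_{Q\text{ of level}>m}a_Q^dX_Q .
\]
The right side is the tail of an a.s.\ convergent series, so it tends to $0$ as $m\to\infty$. Together with \eqref{eq:local}, this proves that $\ee^dN_D(\ee)\to c_\kk\mu_D(D)$ a.s. Convergence in $L^q$ follows from \eqref{eq:upper} and dominated convergence.
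\end{proof}

\end{document}
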